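\documentclass[12pt]{extarticle}
\usepackage{amsmath, amsthm, amssymb, mathtools, hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\CP}{{\rm CPark}}
\newcommand{\CT}{{\rm CTopp}}
\newcommand{\Pic}{{\rm Pic}}

\begin{document}
\title{A Short Proof of the Tutte Short Exact Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Manjunath constructed two deletion-contraction exact sequences for a connected graph $G$: one for the canonical module associated to the $G$-parking function ideal and, in characteristic two, one for that associated to the toppling ideal. We give short proofs of both. The first sequence is the dual of the sequence given by multiplication by one variable on an Artinian monomial algebra. The second is read off from a presentation by cyclic orderings of the vertices, in which deleting an edge changes a single exponent. The proofs use no free resolutions and work over every field.
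\end{abstract}

\section{Introduction}

Fix a field $\K$ and a connected multigraph $G$ with vertex set $V=\{v_1,\dots,v_n\}$ and with $\ell$ loops. Chip firing on $G$ gives rise to two ideals of $R=\K[x_1,\dots,x_n]$: the toppling ideal $I_G$ \cite{CRS,PPW} and the $G$-parking function ideal $M_G$ \cite{PS}. Both quotient rings are Cohen-Macaulay of dimension one. Following Manjunath \cite{Man}, we call their canonical modules the \emph{toppling critical module} $\CT_G$ and the \emph{$G$-parking critical module} $\CP_G$. We twist them so that their minimal generators lie in degree $\ell$.\footnote{This is the grading in which Hilbert series and Betti numbers are computed in \cite{Man}. Another twist would only change the degrees of the maps.}

The main results of \cite{Man} are two exact sequences that describe these modules under deletion and contraction. In this article, we give new and much shorter proofs of them.

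{\bf Deletion and Contraction:} For $i\neq j$, let $m_{ij}\geq 0$ be the number of edges joining $v_i$ and $v_j$. Throughout, $e$ is an edge joining $v_1$ and $v_2$ that is not a bridge, and $m=m_{12}$. The graph $G\setminus e$ keeps the $m-1$ edges parallel to $e$. In $G/e$, they become loops at the merged vertex $v_{1,2}$. Loops affect only the grading, and we ignore them in orientations.

\subsection{Tutte Short Exact Sequences}

The critical modules of $G/e$ are modules over $R_e=\K[x_{1,2},x_3,\dots,x_n]$. We identify $R_e$ with $R/\langle x_1-x_2\rangle$ by sending $x_1$ and $x_2$ to $x_{1,2}$. The maps in the following theorems are specified on generators in Section \ref{maps_sect}.

\begin{theorem}[{\bf $G$-parking Tutte Short Exact Sequence}]\label{park_theo}
The maps $\psi_0$ and $\phi_0$ are well-defined, $\ker(\psi_0)=x_{1,2}\cdot\CP_{G/e}$, and
\[
0\to \frac{\CP_{G/e}}{x_{1,2}\cdot \CP_{G/e}}\xrightarrow{\psi_0}\CP_G\otimes_R R_e\xrightarrow{\phi_0}\CP_{G\setminus e}\otimes_R R_e\to 0
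\]
is an exact sequence of graded $R_e$-modules.
\end{theorem}

\begin{theorem}[{\bf Toppling Tutte Short Exact Sequence}]\label{topp_theo}
Over any field $\K$, the maps $\psi_1$ and $\phi_1$ are well-defined, and
\[
0\to \frac{\CT_{G/e}}{\ker(\psi_1)}\xrightarrow{\psi_1}\CT_G\otimes_R R_e\xrightarrow{\phi_1}\CT_{G\setminus e}\otimes_R R_e\to 0
\]
is an exact sequence of graded $R_e$-modules.
\end{theorem}

\begin{remark}
These are Theorems 1.1 and 1.2 of \cite{Man}. The second is proved there in characteristic two, and its extension to other fields is stated as an expectation. The extension requires a sign in $\psi_1$, see Example \ref{triangle_ex}. \qed
\end{remark}

\subsection{Motivation and Related Work}

The proofs in \cite{Man}, the only earlier ones known to us, start from presentations extracted from the minimal free resolutions of \cite{MSW}. The generators and relations in these presentations vary with the graph. They have to be matched case by case, first to define the four maps and again to compute kernels, and the toppling sequence also needs an induction on source-sink reversals. Our aim is to remove these steps together with the dependence on \cite{MSW}. The only outside result that we use, apart from elementary algebra, is graded local duality.

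{\bf Sources of the Ingredients:} Lemma \ref{burn_lem} is the standard theory of Dhar's burning algorithm and reduced divisors \cite{Dhar}, \cite[Section 3]{BN}; we include a proof. For the description of maximal parking functions, see \cite{BCT}. The link between $\CT_G$ and divisor classes is noted in \cite{Man}, where it is traced to \cite{MS}. The multiplication sequence of Section \ref{park_sect} is a familiar device. It is an algebraic form of Merino's deletion-contraction argument \cite{Mer}, and dual pairs of such sequences occur in zonotopal algebra \cite[Section 5]{Lenz}.

The presentation in Proposition \ref{pres_prop} is, up to signs, the transpose of the last differential in the complex of cyclically ordered partitions of Manjunath and Sturmfels \cite[Section 2]{MS}. It is therefore implicit in the exactness of that complex, see \cite{MS} and \cite[Theorem 6.1]{OP}. We prove it directly, by sorting and by the greedy borrowing algorithm for the dollar game \cite{BN,CP}. Orderings up to rotation and commutation are also a known model for equivalence classes of acyclic orientations \cite{MM,DMR}.

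\section{The Maps and Proof Sketch}\label{maps_sect}

For an acyclic orientation $\A$, put $D_\A=\sum_v({\rm outdeg}_\A(v)-1)(v)$. The module $\CP_G$ has one generator, again written $\A$, for each acyclic orientation whose unique sink is $v_2$ (on $G/e$, the sink is $v_{1,2}$). The module $\CT_G$ has one generator $[\A]$ for each linear equivalence class of divisors of the form $D_\A$. We construct these generators in Subsection \ref{bases_subsect}.

Let $\A$ and $\A'$ be orientations that label generators for $G/e$ and $G$, respectively. We extend $\A$ to acyclic orientations $\A_{e^+}$ and $\A_{e^-}$ on $G$ by directing all edges between $v_1$ and $v_2$ away from $v_1$ and away from $v_2$, respectively.

{\bf The Maps $\psi_0$ and $\phi_0$:} As in \cite{Man},
\[
\psi_0(\A)=x_{1,2}^{m-1}\A_{e^+},\qquad
\phi_0(\A')=\begin{cases}0&\text{if $m=1$ and $\A'/e$ is acyclic},\\ \A'\setminus e&\text{otherwise.}\end{cases}
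\]

{\bf The Maps $\psi_1$ and $\phi_1$:} We set
\[
\psi_1([\A])=x_{1,2}^{m-1}\big([\A_{e^+}]-[\A_{e^-}]\big),\qquad \phi_1([\A'])=[\A'\setminus e].
\]
In characteristic two, these are the maps of \cite{Man}.

Each proof rests on one observation. For Theorem \ref{park_theo}, taking the colon of $M_G$ by $x_1$ deletes $e$, and setting $x_1=0$ contracts $e$. For Theorem \ref{topp_theo}, we give up minimality and use all orderings of $V$ as generators. Then $G$ and $G\setminus e$ have the same generators, and the same relations apart from those that swap $v_1$ and $v_2$. As a result, there is a single map $\partial:\CT_{G/e}\to X$ such that the last two modules in the sequence are the cokernels of $x_{1,2}^{m}\partial$ and $x_{1,2}^{m-1}\partial$.

\begin{example}[{\bf Triangle}]\label{triangle_ex}
Let $G=K_3$. Then $M_G=\langle x_1^2,x_1x_3,x_3^2\rangle$. Its colon by $x_1$ is $\langle x_1,x_3\rangle=M_{G\setminus e}$, and setting $x_1=0$ leaves $\langle x_3^2\rangle=M_{G/e}$.

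The module $\CT_G$ is generated by the two cyclic orderings $a=[v_1v_2v_3]$ and $b=[v_2v_1v_3]$, subject to
\[
x_1a=x_2b,\qquad x_2a=x_3b,\qquad x_3a=x_1b.
\]
For $G\setminus e$, the first relation becomes $a=b$ and the other two are unchanged. Hence $\ker(\phi_1)$ is generated by $a-b$, the image under $\psi_1$ of the generator of $\CT_{G/e}$. The element $a+b$ lies in this kernel only in characteristic two. \qed
\end{example}

\section{Preliminaries}

In this section, $G$ is any connected multigraph and $q$ is a chosen sink, with variable $x_q$. Later, $q=v_2$ for $G$ and $G\setminus e$, and $q=v_{1,2}$ for $G/e$.

\subsection{The $G$-Parking Function Ideal and the Toppling Ideal}

A \emph{divisor} is an element $D\in\Z^V$, and its degree is the sum of its coefficients. We compare divisors coefficientwise, and write ${\bf x}^D$ for the monomial with exponent $D\geq 0$. For $v\in S\subseteq V$, let $\deg_S(v)$ count the edges from $v$ to $V\setminus S$. The ideal $M_G$ is generated by the monomials
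\[
\mu_S(G)=\prod_{v_i\in S}x_i^{\deg_S(v_i)},\qquad \emptyset\neq S\subseteq V\setminus\{q\}.
\]
A \emph{parking function} is a divisor $P\geq 0$ with $P(q)=0$ and ${\bf x}^P\notin M_G$.

The Laplacian $Q:\Z^V\to\Z^V$ is given by $Qf(v_i)=\sum_{j\neq i}m_{ij}(f(v_i)-f(v_j))$. Its cokernel $\Pic(G)$ is the group of linear equivalence classes of divisors. Since $G$ is connected, $\ker Q$ consists of the constant functions, and so every class of degree zero has finite order. A class is \emph{effective} if it contains a divisor $D\geq 0$. The ideal $I_G$ is spanned by the binomials ${\bf x}^D-{\bf x}^{D'}$ with $D,D'\geq 0$ in the same class. Thus $R/I_G$ is the subalgebra of the group algebra $\K[\Pic(G)]$ spanned by the effective classes.

\subsection{Words and Acyclic Orientations}

A \emph{word} is a list of all the vertices, each occurring once. Directing each edge from its earlier end to its later end turns a word $w$ into an acyclic orientation $\A$, and every acyclic orientation arises in this way. We write $D_w=D_\A$, so $D_w(v)+1$ counts the edges from $v$ to later letters. We say that $w$ \emph{dominates} $D$ if $D\leq D_w$. A divisor is \emph{dominated} if some word dominates it, and is \emph{normal} if, in addition, it is non-negative on $V\setminus\{q\}$. In the language of \cite{BN}, the normal divisors are the $q$-reduced divisors that are negative at $q$.

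\begin{lemma}\label{burn_lem}
\leavevmode
\begin{enumerate}
\item[{\rm (a)}] A divisor $D$ is dominated if and only if every non-empty $S\subseteq V$ contains a vertex $v$ with $D(v)<\deg_S(v)$.
\item[{\rm (b)}] The class of a dominated divisor is non-effective, and every non-effective class contains exactly one normal divisor.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $D\leq D_w$, take $v$ to be the last letter of $w$ that lies in $S$. Conversely, write $w$ from right to left: if $S$ is the set of unused vertices, write next a vertex $v\in S$ with $D(v)<\deg_S(v)$. Then $D_w(v)=\deg_S(v)-1\geq D(v)$.

(b) Let $D$ be dominated and $D'=D-Qf$. On the set $S$ where $f$ is maximal, $Qf(v)\geq\deg_S(v)$. By (a), $D'$ is negative at some vertex of $S$. Hence the class is non-effective. If $D$ and $D'$ are both normal, this vertex is $q$, so $f$ is maximal at $q$. By symmetry $f$ is also minimal at $q$, and so $D=D'$.

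For existence, choose $D$ in the given class with $D\geq0$ on $V\setminus\{q\}$. This is possible because the class of $\sum_v((v)-(q))$ has finite order. As long as some non-empty $S\subseteq V\setminus\{q\}$ violates the condition in (a), replace $D$ by $D-Q{\bf 1}_S$. This preserves the degree and the non-negativity on $V\setminus\{q\}$ and does not lower $D(q)$, so $D$ stays in a finite set. No divisor recurs, since a non-zero function vanishing at $q$ is not in $\ker Q$. The process therefore stops. At that point $D(q)<0$, as the class is non-effective, so the condition in (a) also holds for the sets containing $q$.
\end{proof}

\subsection{Critical Modules and their Bases}\label{bases_subsect}

We use graded local duality in the following form \cite[Section 3.5 and Theorem 3.6.19]{BH}. Let $\Lambda$ be a graded quotient of $R$ such that $x_q$ is a non-zero divisor on $\Lambda$ and $\dim_\K\Lambda/x_q\Lambda<\infty$. Then the canonical module of $\Lambda$ is the graded $\K$-dual of the local cohomology module $H^1_{\mathfrak m}(\Lambda)=\Lambda[x_q^{-1}]/\Lambda$.

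{\bf The $G$-Parking Critical Module:} Let $B_G=R/(M_G+\langle x_q\rangle)$. This algebra is finite dimensional, and $R/M_G=B_G[x_q]$ because no $\mu_S(G)$ involves $x_q$. Writing $B_G^*$ for its $\K$-dual, we obtain
\begin{equation}\label{park_eq}
\CP_G=B_G^*\otimes_\K\K[x_q].
\end{equation}
The module $B_G^*$ has a basis $\varepsilon_P$ indexed by the parking functions and dual to the monomials ${\bf x}^P$. For $v_i\neq q$, we have $x_i\varepsilon_P=\varepsilon_{P-(v_i)}$, read as zero if $P(v_i)=0$. The minimal generators therefore correspond to the maximal parking functions.

By Lemma \ref{burn_lem}(a), a divisor $P\geq0$ with $P(q)=0$ is a parking function exactly when $P-(q)\leq D_\A$ for some acyclic $\A$, and then $q$ is the only sink of $\A$. All the $D_\A$ have the same degree, so the maximal parking functions are the divisors $P_\A=D_\A+(q)$, where $\A$ is acyclic with unique sink $q$. One recovers $\A$ from $P_\A$ by successively removing sinks. The generator $\A$ of Section \ref{maps_sect} is $\varepsilon_{P_\A}$.

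{\bf The Toppling Critical Module:} For some $N>0$, we have $x_i^N=x_q^N$ in $R/I_G$ for all $i$. Hence local duality applies, and $(R/I_G)[x_q^{-1}]=\K[\Pic(G)]$. It follows that $\CT_G$ has a basis indexed by the non-effective classes. Writing $\delta_D$ for the basis element of the class of $D$, we have
\begin{equation}\label{topp_eq}
x_i\,\delta_D=\delta_{D-(v_i)}.
\end{equation}
By Lemma \ref{burn_lem}(b), the elements $[\A]:=\delta_{D_\A}$ generate $\CT_G$.

\begin{remark}
We check that these generators agree with those of \cite{Man}; the proofs below do not use this. Suppose that acyclic orientations $\A_+$ and $\A_-$ differ only in that the edges between $v_i$ and $v_j$ leave $v_i$ in $\A_+$ and leave $v_j$ in $\A_-$. Then $D_{\A_+}-m_{ij}(v_i)=D_{\A_-}-m_{ij}(v_j)$. So the relation $x_i^{m_{ij}}\A_+=x_j^{m_{ij}}\A_-$ holds in both modules, where in $\CP_G$ an orientation with a sink other than $q$ is read as zero. These are the standard syzygies of \cite{Man}, except that they are written there as sums.

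For $\CT_G$ in characteristic two, there is no difference. For $\CP_G$, multiply each generator by $(-1)^k$, where $k$ counts the pairs $i<j$ with $v_i,v_j\neq q$ and $v_i\to v_j$. This turns the differences into sums and leaves the formulas for $\psi_0$ and $\phi_0$ unchanged. Matching the generators thus defines a surjection between two copies of the same Noetherian module, which must be an isomorphism. \qed
\end{remark}

\section{The $G$-Parking Tutte Short Exact Sequence}\label{park_sect}

\begin{proof}[Proof of Theorem \ref{park_theo}]
Let $\emptyset\neq S\subseteq V\setminus\{v_2\}$. If $v_1\in S$, then $\mu_S(G)=x_1\,\mu_S(G\setminus e)$. If $v_1\notin S$, then $\mu_S(G)=\mu_S(G\setminus e)=\mu_S(G/e)$, and this monomial does not involve $x_1$. Hence $(M_G:x_1)=M_{G\setminus e}$ and $B_G/x_1B_G=B_{G/e}$. In other words,
\[
0\to B_{G\setminus e}\xrightarrow{\ \cdot x_1\ }B_G\to B_{G/e}\to0
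\]
is exact. Let $x_{1,2}$ act as $x_1$ and take $\K$-duals. This gives an exact sequence of $R_e$-modules
\begin{equation}\label{dual_eq}
0\to B_{G/e}^*\to B_G^*\to B_{G\setminus e}^*\to 0.
\end{equation}
By (\ref{park_eq}), its first term is $\CP_{G/e}/(x_{1,2}\cdot\CP_{G/e})$. Setting $x_2=x_1$ in (\ref{park_eq}) shows that the other two are $\CP_G\otimes_RR_e$ and $\CP_{G\setminus e}\otimes_RR_e$. It remains to evaluate the maps on generators.

The first map sends $\varepsilon_P$ to $\varepsilon_P$, where $P$ is extended by zero at $v_1$ and $v_2$. The edges leaving $v_1$ in $\A_{e^+}$ are the $m$ edges to $v_2$, so $P_{\A_{e^+}}=P_\A+(m-1)(v_1)$. Hence $\A$ is sent to $x_{1,2}^{m-1}\A_{e^+}=\psi_0(\A)$.

The second map sends $\varepsilon_P$ to $\varepsilon_{P-(v_1)}$. It therefore sends $\A'$ to zero if $e$ is the only edge leaving $v_1$, and to $\A'\setminus e$ otherwise. Every edge leaving $v_1$ begins a directed path to the unique sink $v_2$. So $e$ is the only such edge exactly when it is the only directed path from $v_1$ to $v_2$, that is, when $m=1$ and $\A'/e$ is acyclic. Hence this map is $\phi_0$.

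Both maps preserve degrees, since $G\setminus e$ has $\ell$ loops and $G/e$ has $\ell+m-1$.
\end{proof}

\section{The Toppling Tutte Short Exact Sequence}\label{topp_sect}

\subsection{A Free Presentation by Words}

Below, $u$ and $u'$ denote possibly empty strings of vertices.

\begin{proposition}\label{pres_prop}
For every connected multigraph $G$, the assignment $[w]\mapsto\delta_{D_w}$ identifies $\CT_G$ with the $R$-module $C$ that has one generator $[w]$ for each word $w$ and the relations
\begin{align}
[u\,v]&=[v\,u] &&(v\in V),\label{rot_eq}\\
x_i^{m_{ij}}\,[u\,v_iv_j\,u']&=x_j^{m_{ij}}\,[u\,v_jv_i\,u'] &&(i\neq j).\label{swap_eq}
\end{align}
The pairs with $m_{ij}=0$ are included in {\rm (\ref{swap_eq})}.
\end{proposition}

\begin{proof}
The definition of $D_w$ gives
\begin{equation}\label{div_eq}
D_{vu}=D_{uv}+Q{\bf 1}_{\{v\}},\qquad D_{uv_iv_ju'}-m_{ij}(v_i)=D_{uv_jv_iu'}-m_{ij}(v_j).
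\end{equation}
By (\ref{topp_eq}), the assignment therefore defines a map $\pi:C\to\CT_G$. For $D\leq D_w$, put $\langle D,w\rangle={\bf x}^{D_w-D}[w]$. These elements span $C$ over $\K$, and $\pi\langle D,w\rangle=\delta_D$. We will use the fact that moving a letter $v$ to the right in $w$ can only lower $D_w(v)$ and can only raise the other coefficients of $D_w$.

{\bf Sorting:} We claim that $\langle D,w\rangle=\langle D,w'\rangle$ whenever $w$ and $w'$ both dominate $D$. Suppose first that they differ by a swap of consecutive letters. The two sides of the second identity in (\ref{div_eq}) then equal the coefficientwise minimum $E$ of $D_w$ and $D_{w'}$. So $D\leq E$, and the claim is (\ref{swap_eq}) multiplied by ${\bf x}^{E-D}$.

For general $w\neq w'$, let $z$ be their longest common suffix, possibly empty, and let $v$ be the letter just before $z$ in $w'$. Move $v$ to the right in $w$, one place at a time, until it is just before $z$. Its coefficient ends at $D_{w'}(v)\geq D(v)$, so every word along the way dominates $D$. The common suffix is now longer, and the claim follows by induction. We may thus write $\langle D\rangle$ for $\langle D,w\rangle$.

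{\bf Borrowing:} Let $D$ be dominated, with $D(v)<0$ for some $v\neq q$. Move $v$ to the end of a word dominating $D$. Its coefficient becomes $-1$, so the resulting word $uv$ still dominates $D$. By (\ref{div_eq}) and (\ref{rot_eq}), the word $vu$ dominates $D+Q{\bf 1}_{\{v\}}$ and
\[
\langle D\rangle=\langle D+Q{\bf 1}_{\{v\}}\rangle .
\]
Repeat this step for as long as possible. There are finitely many dominated divisors of a given degree, and none recurs because a non-zero function vanishing at $q$ is not in $\ker Q$. So we reach a normal divisor.

Hence the elements $\langle D\rangle$ with $D$ normal span $C$. By Lemma \ref{burn_lem}(b), $\pi$ maps them bijectively onto a basis of $\CT_G$. Therefore $\pi$ is an isomorphism.
\end{proof}

\subsection{Well-definedness and Exactness}

\begin{proof}[Proof of Theorem \ref{topp_theo}]
Write $x=x_{1,2}$. Let $X$ be the $R_e$-module obtained from the presentation in Proposition \ref{pres_prop} by setting $x_1=x_2=x$ and omitting the relations (\ref{swap_eq}) with $\{i,j\}=\{1,2\}$. The graphs $G$ and $G\setminus e$ give the same module $X$.

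We claim that replacing the letter $v_{1,2}$ by the string $v_1v_2$ defines a map $\CT_{G/e}\to X$. We check the relations of Proposition \ref{pres_prop} for $G/e$. A rotation (\ref{rot_eq}) becomes one or two rotations, and a swap not involving $v_{1,2}$ becomes the same swap in $X$. The swap of $v_{1,2}$ with $v_j$ has exponent $m_{1j}+m_{2j}$, and becomes two swaps in $X$:
\[
x^{m_{1j}+m_{2j}}[u\,v_1v_2v_j\,u']=x^{m_{1j}}x_j^{m_{2j}}[u\,v_1v_jv_2\,u']=x_j^{m_{1j}+m_{2j}}[u\,v_jv_1v_2\,u'].
\]
This proves the claim. By symmetry, replacing $v_{1,2}$ by $v_2v_1$ also defines a map. Let $\partial:\CT_{G/e}\to X$ be the difference of the two:
\[
\partial[u\,v_{1,2}\,u']=[u\,v_1v_2\,u']-[u\,v_2v_1\,u'].
\]
The relations omitted from $X$ are precisely $x^m\partial[w]=0$ for $G$, and $x^{m-1}\partial[w]=0$ for $G\setminus e$, where $w$ runs over the words of $G/e$. By Proposition \ref{pres_prop} and the right exactness of the tensor product,
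\[
\CT_G\otimes_RR_e=X/{\rm im}(x^m\partial),\qquad \CT_{G\setminus e}\otimes_RR_e=X/{\rm im}(x^{m-1}\partial).
\]
The sequence
\[
\CT_{G/e}\xrightarrow{\ x^{m-1}\partial\ }X/{\rm im}(x^m\partial)\longrightarrow X/{\rm im}(x^{m-1}\partial)\longrightarrow0,
\]
whose second map is the projection, is exact by construction.

If $u\,v_{1,2}\,u'$ induces $\A$ on $G/e$, then $u\,v_1v_2\,u'$ and $u\,v_2v_1\,u'$ induce $\A_{e^+}$ and $\A_{e^-}$ on $G$. A word that induces $\A'$ on $G$ induces $\A'\setminus e$ on $G\setminus e$. So the two maps are $\psi_1$ and $\phi_1$. They preserve degrees by the count of loops in Section \ref{park_sect}. Dividing the first term by $\ker(\psi_1)$ completes the proof.
\end{proof}

\section{Application to Merino's Theorem}

The applications in \cite{Man} follow from Theorem \ref{park_theo} as they do there. We record the principal one, which needs nothing beyond the preceding sections. By (\ref{park_eq}), the Hilbert series of $\CP_G$ is $K_G(t)/(1-t)$, where $K_G(t)$ is the Hilbert series of $B_G^*$ with its generators placed in degree $\ell$.

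\begin{corollary}[{\bf Merino's Theorem} \cite{Mer}]
We have $K_G(t)=T_G(1,t)$, where $T_G$ is the Tutte polynomial of $G$.
\end{corollary}

\begin{proof}
By Lemma \ref{burn_lem}, the map $x_q^k\varepsilon_P\mapsto\delta_{P-(k+1)(q)}$ is a degree-preserving bijection between bases of $\CP_G$ and $\CT_G$. So $K_G$ does not depend on the sink, and (\ref{dual_eq}) gives $K_G=K_{G/e}+K_{G\setminus e}$ for every edge $e$ that is neither a loop nor a bridge. The polynomial $T_G(1,t)$ obeys the same recursion. If there is no such edge, then $G$ is a tree with $\ell$ loops. In that case each $P_\A$ has degree zero, so $B_G=\K$ and $K_G(t)=t^\ell=T_G(1,t)$.
\end{proof}

\end{document}
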